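# Strict local martingales and killed histories

Claude

*Autonomous unpublished manuscript*

**Abstract.** On a standard system, every strictly positive local martingale determines a measure under which its reciprocal is a true martingale. We give a short proof of this theorem of Kardaras, Kreher and Nikeghbali. One telescoping formula defines the law of a killed history, and optional stopping shows that the killing time is the explosion time. No measure is extended along stopping times.

## 1. Introduction

The purpose of this note is to simplify the change of measure behind option pricing in the presence of bubbles. In the models of Cox and Hobson [3], a bubble occurs when the price $X$ is a strict local martingale under the pricing measure $\mathsf P$. The measures $X_t\cdot\mathsf P$ then lose mass. The remedy is a probability measure $\mathsf Q$ under which $X$ may explode at a time $\tau$, such that
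$$\mathsf Q(A,\ \tau>t)=\mathbb E^{\mathsf P}(X_t\mathbf 1_A),\qquad A\in\mathcal F_t .$$
Such measures go back to Föllmer [8] and Meyer [11]; see also Stricker [15] and Azéma and Jeulin [1]. Delbaen and Schachermayer [4] and Pal and Protter [12] used them for continuous processes on path space. Kardaras, Kreher and Nikeghbali [9, Theorem 2.12] treat càdlàg processes on an arbitrary standard system. They obtain $\mathsf Q$ on all of $\mathcal F_\infty$, and show that $1/X$ is a $\mathsf Q$-martingale which does not jump to zero. This is Theorem 2.6 below.

The proof in [9] starts from the measures $X_{\tau_n}\cdot\mathsf P$, where $(\tau_n)$ localizes $X$. It quotes a lemma saying that $(\mathcal F_{\tau_n-})$ is again a standard system, and applies Parthasarathy's inverse limit theorem [13] to it. It then passes from $\mathcal F_{\tau_n-}$ to $\mathcal F_{\tau_n}$, extends the measure from $\mathcal F_{\tau-}$ to $\mathcal F_\infty$ by a theorem of Eršov [7], and upgrades $1/X$ from a local to a true martingale. The shortest version known to me is that of Carr, Fisher and Ruf [2, Theorem 2.1]; see also Perkowski and Ruf [14, Theorem 3.1] for path space. It trims the computations, but still takes an inverse limit along the stopped $\sigma$-fields and needs a further extension to reach $\mathcal F_\infty$.

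Here the stopped $\sigma$-fields do not enter the proof. We write down the finite-dimensional distributions of a killed history at deterministic times, apply Kolmogorov's theorem, and complete the history to a point of $\Omega$. The definition of a standard system is precisely the statement that a completion exists. Parthasarathy's and Eršov's theorems thus give way to the textbook results underlying them, Kolmogorov's theorem and measurable selection, each used once. The lemma on $(\mathcal F_{\tau_n-})$ is not needed at all. This is more than a saving of space, because that lemma is false in the generality in which it is stated (Section 3.2).

Several ingredients are borrowed. The weights in (2) are those of Doléans [5] and Föllmer [8], and sending lost mass to a cemetery is familiar from Doob's $h$-processes [6]. Proposition 2.3 is a form of Föllmer's existence theorem, and its last step is the usual dyadic approximation, as in [14, Proposition 2.3]. Lemma 2.4 corresponds to [14, Lemma 3.3], and the Bayes argument in Lemma 2.5 is that of [2]. I know the constructions in [1, 8, 11, 15] only from later accounts and claim no priority for any single step. The contribution is the short route from the definition to the full theorem.

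Section 2 contains the whole proof. Section 3 gives two examples, and Section 4 recovers the decomposition formula of [9] for path-dependent options. The Appendix recalls the proof of the selection theorem.

## 2. The measure associated with a strictly positive local martingale

Let $(\Omega,\mathcal F,(\tilde{\mathcal F}_t)_{t\ge0},\mathsf P)$ be a filtered probability space. Put $\mathcal F_t=\bigcap_{s>t}\tilde{\mathcal F}_s$ and $\mathcal F_\infty=\bigvee_t\tilde{\mathcal F}_t$. No null sets are added. Stopping times and martingales refer to $(\mathcal F_t)$, and $\mathbb E(Y;A)$ means $\mathbb E(Y\mathbf 1_A)$.

We use three classical results.

* **Kolmogorov's theorem.** Consistent probability laws on the finite subproducts of a countable product of Polish spaces are the marginals of a probability measure on the product.
* **Measurable selection** (Jankov and von Neumann; see the Appendix). Let $H$ be Polish, $\nu$ a probability measure on $H$, and $R\subset H\times H$ a Borel set with first projection $C$. There is a map $x:C\to H$, measurable for the $\nu$-completion, with $(z,x(z))\in R$ for all $z\in C$.
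* **Doob's theorems.** A nonnegative right-continuous supermartingale satisfies the optional stopping inequality, and almost all of its paths are finite and have finite left limits. Neither statement requires a complete filtration.

### 2.1. Standard systems and killed histories

**Definition 2.1** (cf. [8, 9]). The filtration $(\tilde{\mathcal F}_t)$ is a *standard system* if

1. each $\tilde{\mathcal F}_t$ is $\sigma$-isomorphic to the Borel $\sigma$-field of a Polish space $S_t$;
2. whenever $t_i$ increases and $A_1\supset A_2\supset\cdots$, with $A_i$ an atom of $\tilde{\mathcal F}_{t_i}$, the intersection $\bigcap_iA_i$ is nonempty.

We assume this throughout. Condition 1 says that $\tilde{\mathcal F}_t=\sigma(\pi_t)$ for a surjection $\pi_t:\Omega\to S_t$. Indeed, the isomorphism carries the Dirac measure at $\omega$ to a zero–one measure on $S_t$, which is the Dirac measure at some point $\pi_t(\omega)$. The atoms of $\tilde{\mathcal F}_t$ are the fibres of $\pi_t$. For $r<s$, the map $\pi_r$ is $\sigma(\pi_s)$-measurable, so $\pi_r=p_{rs}\circ\pi_s$ with $p_{rs}:S_s\to S_r$ Borel.

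Let $D$ be the set of nonnegative dyadic rationals. Add an isolated point $\partial$ to each $S_r$ and put
$$H=\prod_{r\in D}(S_r\cup\{\partial\}),\qquad \pi=(\pi_r)_{r\in D}:\Omega\to H .$$
Then $\mathcal F_\infty=\sigma(\pi)$. Call $z\in H$ a *killed history* if, for all $r<s$ in $D$,
$$z_s\ne\partial\quad\Longrightarrow\quad z_r=p_{rs}(z_s).$$
The killed histories form a Borel set $C\subset H$, which contains $\pi(\Omega)$. For $z\in C$, the set $\{r:z_r\ne\partial\}$ is an initial segment of $D$. Its supremum is the *lifetime* $\zeta(z)$, with $\sup\emptyset=0$.

**Lemma 2.2.** *For each $z\in C$ there is $\omega\in\Omega$ with $\pi_r(\omega)=z_r$ whenever $z_r\neq\partial$.*

*Proof.* For $r$ with $z_r\neq\partial$, the set $\{\pi_r=z_r\}$ is an atom of $\tilde{\mathcal F}_r$, and these atoms decrease in $r$. If there is no such $r$, or a largest one, the claim is clear. Otherwise apply condition 2 along an increasing cofinal sequence. ∎

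### 2.2. From supermartingales to killed histories

The construction uses only the supermartingale property.

**Proposition 2.3.** *Let $X$ be a nonnegative right-continuous $\mathsf P$-supermartingale with $\mathbb E^{\mathsf P}X_0=1$. There are a probability measure $\nu$ on $C$ and a $\nu$-measurable map $W:C\to(\Omega,\mathcal F_\infty)$ such that*
$$\nu\big(W\in A,\ T(W)<\zeta\big)=\mathbb E^{\mathsf P}(X_T;\ A,\ T<\infty)\tag{1}$$
*for every stopping time $T$ and every $A\in\mathcal F_T$.*

*Proof.* For $0=r_0<\dots<r_m$ in $D$, prescribe the law of $(z_{r_0},\dots,z_{r_m})$ to be
$$B\longmapsto\sum_{k=0}^m\mathbb E^{\mathsf P}\Big[(X_{r_k}-X_{r_{k+1}})\,\mathbf 1_B(\pi_{r_0},\dots,\pi_{r_k},\partial,\dots,\partial)\Big],\qquad X_{r_{m+1}}:=0 .\tag{2}$$
The $k$th indicator is $\mathcal F_{r_k}$-measurable, so each term is nonnegative. The total mass telescopes to $1$. If the coordinate $r_j$ with $j\ge1$ is deleted, the terms $j-1$ and $j$ have the same indicator, and their weights add up to $X_{r_{j-1}}-X_{r_{j+1}}$. So the laws are consistent, and Kolmogorov's theorem gives a probability measure $\nu$ on $H$. Each of the countably many conditions defining $C$ involves two coordinates and holds for all the vectors in (2). Hence $\nu(C)=1$.

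Next we complete the history. The set
$$R=\{(z,x)\in C\times C:\ x_r\ne\partial\text{ for all }r,\ \text{ and }x_r=z_r\text{ whenever }z_r\ne\partial\}$$
is Borel. By Lemma 2.2 its first projection is $C$: take $x=\pi(\omega)$. Let $x(z)$ be a measurable selection. By Lemma 2.2 again, applied to $x(z)$, we can pick $W(z)\in\Omega$ with $\pi(W(z))=x(z)$. The map $W$ is measurable because $\mathcal F_\infty=\sigma(\pi)$. For $r\in D$ and $A=\{\pi_r\in B\}\in\tilde{\mathcal F}_r$ with $B\subset S_r$ Borel, formula (2) gives
$$\nu(W\in A,\ z_r\ne\partial)=\nu(z_r\in B)=\mathbb E^{\mathsf P}(X_r;A).\tag{3}$$

Finally, let $T$ be a stopping time and $A\in\mathcal F_T$. We may assume that $A\subset\{T<\infty\}$. Put $T_k=2^{-k}(\lfloor2^kT\rfloor+1)$, so that $T_k>T$ and $T_k\downarrow T$ on $A$. For $r\in2^{-k}\mathbb N$, the set $A\cap\{T_k=r\}=A\cap\{r-2^{-k}\le T<r\}$ belongs to $\tilde{\mathcal F}_r$. Summing (3) over $r$ yields
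$$\nu\big(W\in A,\ z_{T_k(W)}\neq\partial\big)=\mathbb E^{\mathsf P}(X_{T_k};A).$$
As $k\to\infty$, the events on the left increase to $\{W\in A,\ T(W)<\zeta\}$. The right side is at most $\mathbb E^{\mathsf P}(X_T;A)$ by optional stopping, and its lower limit is at least this by Fatou's lemma. This proves (1). ∎

### 2.3. From strictly positive local martingales to true martingales

From now on, $X$ is a $\mathsf P$-local martingale which is $\mathsf P$-almost surely càdlàg, with values in $(0,\infty)$ and $X_0=1$. Put
$$\tau_n=\inf\{t\ge0:X_t>n\}\wedge n,\qquad\tau=\lim_{n\to\infty}\tau_n .$$
As is customary for an uncompleted filtration, we take all paths of $X$ to be right-continuous with values in $[0,\infty]$ (cf. [2] and [8, Lemma 1.1]). This makes the $\tau_n$ stopping times, and it allows $X$ to explode on a $\mathsf P$-null set. By Fatou's lemma $X$ is a supermartingale, so Proposition 2.3 provides $\nu$ and $W$.

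**Lemma 2.4.** *We have $\tau_n(W)<\zeta=\tau(W)$ for all $n$, $\nu$-almost surely.*

*Proof.* The local martingale $X^{\tau_n}$ is dominated by $n\vee X_{\tau_n}$, which is integrable by optional stopping. Hence $\mathbb E^{\mathsf P}X_{\tau_n}=1$. Also $\mathsf P(\tau=\infty)=1$, since càdlàg paths are locally bounded. Taking $A=\Omega$ in (1), first with $T=\tau_n$ and then with $T=\tau$, we get
$$\nu\big(\tau_n(W)<\zeta\big)=1,\qquad\nu\big(\tau(W)<\zeta\big)=0 .$$
Thus $\tau_n(W)<\zeta\le\tau(W)$ almost surely. Now let $n\to\infty$. ∎

Define $\mathsf Q$ on $\mathcal F_\infty$ to be **the law of $W$**. By (1) and Lemma 2.4,
$$\mathsf Q(A,\ \tau>t)=\mathbb E^{\mathsf P}(X_t;A)\quad(t\ge0,\ A\in\mathcal F_t),\qquad\quad\mathsf Q(\tau_n<\tau)=1\quad(n\ge1).\tag{4}$$
It remains to examine the reciprocal $M_t=X_t^{-1}\mathbf 1_{\{t<\tau\}}$.

**Lemma 2.5.** *Under any probability measure $\mathsf Q$ satisfying (4), $M$ is a martingale, and $M_t$ is the density of $\mathsf P$ with respect to $\mathsf Q$ on $\mathcal F_t$. Moreover, $\mathsf Q$-almost surely, $M$ is càdlàg, $M>0$ on $[0,\tau)$, and $M_{\tau-}=0$ if $\tau<\infty$.*

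*Proof.* For $A\in\mathcal F_t$, the first identity in (4) gives
$$\mathbb E^{\mathsf Q}(M_t;A)=\mathbb E^{\mathsf P}(X_t\cdot X_t^{-1};A)=\mathsf P(A).$$
So $M_t$ is the stated density. The right side does not depend on $t$, so $M$ is a martingale. Being right-continuous, it is almost surely càdlàg. On $[0,\tau_n)$ we have $M\ge1/n$, whence $M>0$ on $[0,\tau)$.

If $\tau<\infty$ and $n>\tau$, then $\tau_n<n$, so $X_{\tau_n}\ge n$ by right-continuity. By (4), $\tau_n$ increases to $\tau$ strictly from below. Therefore $M_{\tau-}=\lim_nM_{\tau_n}=0$. ∎

In particular, $X_t\to\infty$ as $t\uparrow\tau$, $\mathsf Q$-almost surely on $\{\tau<\infty\}$. The convention of [9] continues $X$ after $\tau$ by its lower limit at $\tau-$. It therefore sets $X=\infty$ on $[\tau,\infty)$, and then $1/X=M$. We have proved the following.

**Theorem 2.6** ([9, Theorem 2.12]). *Let $(\tilde{\mathcal F}_t)$ be a standard system. Let $X$ be a càdlàg local martingale with respect to $(\mathcal F_t)$, with values in $(0,\infty)$ and $X_0=1$, $\mathsf P$-almost surely. Then there is a probability measure $\mathsf Q$ on $(\Omega,\mathcal F_\infty)$ such that $1/X$ is a $\mathsf Q$-martingale which almost surely does not jump to zero, and*
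$$\mathsf Q(A,\ \tau>t)=\mathbb E^{\mathsf P}(X_t\mathbf 1_A)\qquad\text{for all }t\ge0,\ A\in\mathcal F_t .$$
*In particular, $\mathsf P|_{\mathcal F_t}\ll\mathsf Q|_{\mathcal F_t}$ for all $t\geq0$.*

The accompanying statements of [9] follow quickly. Let $\mathcal F_{\tau-}$ be generated by $\tilde{\mathcal F}_0$ and the sets $A\cap\{\tau>t\}$ with $t\geq 0$ and $A\in\mathcal F_t$.

**Corollary 2.7.** *A probability measure on $\mathcal F_\infty$ has the properties in Theorem 2.6 if and only if it agrees on $\mathcal F_{\tau-}$ with the measure $\mathsf Q$ constructed above. Furthermore, $X$ is a strict local $\mathsf P$-martingale if and only if $\mathsf Q(\tau<\infty)>0$.*

*Proof.* The generators of $\mathcal F_{\tau-}$ form a $\pi$-system. The identity in the theorem prescribes their measures; for $t=0$ it shows that $\tau>0$ almost surely and that the measure equals $\mathsf P$ on $\tilde{\mathcal F}_0$. Conversely, all events in (4) lie in $\mathcal F_{\tau-}$, because $\{\tau_n<\tau\}=\bigcup_{r\in D}\{\tau_n\le r<\tau\}$. So Lemma 2.5 applies to any measure agreeing with $\mathsf Q$ there. Finally, the supermartingale $X$ is a martingale exactly when $\mathsf Q(\tau>t)=\mathbb E^{\mathsf P}X_t$ equals $1$ for all $t$. ∎

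## 3. Examples

The first example shows that the selection step is unnecessary on path space. The second shows what can go wrong with the stopped $\sigma$-fields.

### 3.1. Path space

Let $\Omega$ consist of the paths in a Polish space that are càdlàg until they are sent to a cemetery, with the canonical filtration, as in [14]. A killed history $z$ determines a path on $[0,\zeta(z))$. Let $W(z)$ be this path, sent to the cemetery at time $\zeta(z)$. This map is measurable, and $\pi_r(W)=z_r$ for $r<\zeta$. The only other possibility with $z_r\ne\partial$ is $r=\zeta$. It has probability zero, since
$$\nu(\zeta>r)=\lim_{s\downarrow r}\mathbb E^{\mathsf P}X_s=\mathbb E^{\mathsf P}X_r=\nu(z_r\ne\partial).$$
So (3) holds, and Kolmogorov's theorem is the only existence result needed.

### 3.2. Stopped $\sigma$-fields need not form a standard system

Take $\Omega=\{1,2,\dots\}$ and $\mathsf P(\{k\})=2^{-k}$. Let $\tilde{\mathcal F}_t$ be trivial for $t<1$ and the power set for $t\ge1$. This is a standard system, and $\mathcal F_t=\tilde{\mathcal F}_t$. Define a strictly positive martingale by
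$$X_t(k)=1\quad(t<1),\qquad X_t(k)=k/2\quad(t\ge1).$$
For $n\ge2$, we have $\tau_n=1$ on $A_n=\{k>2n\}$ and $\tau_n=n$ elsewhere. Every generator of $\mathcal F_{\tau_n-}$ either equals $\Omega$ or is disjoint from $A_n$, so $A_n$ is an atom of $\mathcal F_{\tau_n-}$. These atoms decrease to the empty set.

Hence $(\mathcal F_{\tau_n-})$ is not a standard system, and [9, Lemma 2.7] fails as stated, even for the stopping times to which it is applied there. The localization proof needs an additional argument at this point. The theorem itself is unaffected, as Section 2 shows.

## 4. Application to financial bubbles: decomposition formulas

Interpret $X$ as a discounted stock price and $\mathsf P$ as a pricing measure. Fix $0=t_0\le t_1<\dots<t_m$ and a Borel payoff $h:(0,\infty)^m\to[0,\infty)$. Put
$$g(y)=y_m\,h(1/y_1,\dots,1/y_m),\qquad y\in(0,\infty)^m.$$
For $0\le k<m$, extend $g$ by $g(y_1,\dots,y_k,0,\dots,0)=\eta_k(y_1,\dots,y_k)$, where $\eta_k\geq0$ is any Borel function and $\eta_0$ is a constant. Choosing for $\eta_k$ the corresponding limits of $g$, when they exist, turns the next statement into [9, Theorem 4.4].

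**Corollary 4.1.** *With values in $[0,\infty]$,*
$$\mathbb E^{\mathsf Q}g(M_{t_1},\dots,M_{t_m})=\mathbb E^{\mathsf P}h(X_{t_1},\dots,X_{t_m})+\sum_{k=0}^{m-1}\mathbb E^{\mathsf Q}\big(\eta_k(M_{t_1},\dots,M_{t_k});\ t_k<\tau\le t_{k+1}\big).$$

*Proof.* Split the left side according to the position of $\tau$, which is almost surely positive. On $\{\tau>t_m\}$ the integrand is $h(X_{t_1},\dots,X_{t_m})/X_{t_m}$, and (4) gives the first term. On $\{t_k<\tau\le t_{k+1}\}$ the first $k$ arguments of $g$ are positive and the others vanish, so the integrand is $\eta_k(M_{t_1},\dots,M_{t_k})$. ∎

## Appendix: Measurable selection

For completeness we recall the classical proof [10, Theorem 18.1]. It rests on two facts from [10, Sections 13 and 21]: every nonempty Borel subset of a Polish space is a continuous image of $\mathbb N^{\mathbb N}$, and continuous images of $\mathbb N^{\mathbb N}$ in Polish spaces are universally measurable.

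Assume that $R\neq\emptyset$, and let $(f_1,f_2):\mathbb N^{\mathbb N}\to R$ be a continuous surjection. For $z\in C$, let $a(z)$ be the lexicographically least element of the nonempty closed set $f_1^{-1}(z)$. Write $[u]$ for the set of sequences beginning with the finite word $u$. Then
$$\{z\in C:a(z)\in[u]\}=f_1([u])\setminus\bigcup_vf_1([v]),$$
where $v$ runs over the words of the same length that precede $u$. Thus $a$ is universally measurable, and $x=f_2\circ a$ is the required selection.
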